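\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\providecommand{\RR}{\mathbb{R}}
\newcommand{\dis}{\mathbin{\triangle}}

\title{On the large deviations of bounded functions of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Aaronson--Ambainis conjecture, recently proved by Turturean, implies that a polynomial $f\colon\{-1,1\}^n\to[-1,1]$ of degree $d$ is approximated on most inputs by a decision tree of depth $d^{O(1)}$. We determine how the depth depends on the size of the exceptional set. Depth $O(d^8\epsilon^{-4}\log(1/\delta))$ suffices for error $\epsilon$ outside a set of measure $\delta$, and the linear dependence on $\log(1/\delta)$ is optimal. It follows that under \emph{every} input distribution, a $T$-query quantum algorithm can be simulated with $O(T^8(1+s))$ classical queries, where $s$ is the total correlation of the distribution. The main tool is a new concentration inequality for functions that are resilient to coalitions, which includes an $L_\infty$ version of Talagrand's convex distance inequality.
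\end{abstract}

\section{Introduction} \label{sec:introduction}

The acceptance probability of a quantum algorithm making $T$ queries to a string $x\in\{-1,1\}^n$ is a bounded polynomial of degree at most $2T$. Aaronson and Ambainis~\cite{AA} conjectured that bounded polynomials of low degree have influential variables, and deduced that such polynomials would then be close to shallow decision trees on most inputs. Informally, superpolynomial quantum speedups for decision problems need structured inputs. Their work also led to the study of $L_1$ influences by Ba\v{c}kurs and Bavarian~\cite{BB} and by Filmus, Hatami, Keller and Lifshitz~\cite{FHKL}.

Turturean~\cite{Tur} proved the conjecture. For error $\epsilon$ on all but a $\delta$ fraction of the inputs, his tree has depth polynomial in $T$, $1/\epsilon$ and $1/\delta$. Cakan, Khurana and Tomer~\cite{CKT} improved this to a polynomial in $T$, $1/\epsilon$ and $\log(1/\delta)$.

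The dependence on $\delta$ tells us \emph{how much} structure a speedup needs, since the known exponential speedups take place on exponentially small sets of inputs. In this paper we find the correct dependence.

\paragraph{Our results} We show that every $f\colon\{-1,1\}^n\to[-1,1]$ of degree $d$ is approximated within $\epsilon$, outside a set of measure $\delta$, by a deterministic decision tree of depth
\[
 O\bigl(d^8\epsilon^{-4}\log(1/\delta)\bigr).
\]
This holds for all product measures (Theorem~\ref{thm:main}). It has a consequence for arbitrary distributions. Let $\TC(\mu)$ be the total correlation of a distribution $\mu$, that is, the sum of the entropies of the coordinates minus their joint entropy. For constant error, the acceptance probability of a $T$-query quantum algorithm can be estimated on inputs drawn from $\mu$ using
\[
 O\bigl(T^8(1+\TC(\mu))\bigr)
\]
classical queries, over any finite alphabet (Corollary~\ref{cor:tc}). The exponent of $\TC(\mu)$ cannot be lowered. The simulation conjecture of Aaronson and Ambainis is the case of the uniform distribution, whose total correlation is zero.

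We also show that on independent inputs, the whole output distribution of a quantum algorithm with $M$ outcomes can be found, up to a constant error, with $O(T^8M)$ classical queries. When $f$ is transitive-invariant, we show that it deviates from its median by $t$ with probability $O(\exp(-ct^3n/d^6))$. The dependence on $M$ and on $n$ is again optimal.

All of these results come from a concentration inequality that does not involve polynomials (Theorem~\ref{thm:coalition}). One special case reads as follows. Let $Y\subseteq\{-1,1\}^n$, and suppose that for each set of $h$ coordinates, at least a quarter of all points lie in $Y$ however these coordinates are changed. Then
\[
 \Pr[\dist_\infty(x,\conv Y)\ge t]\le Ce^{-ct^2h}.
\]

We do not improve the dependence on the degree. For constant $\epsilon$ and $\delta$, the optimal exponent of $T$ is known to be greater than $2$ and at most $5$ (see~\cite{CG}), whereas our exponent is $8$.

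\paragraph{Background and methods} Lovett and Zhang~\cite{LZ} proposed to attack the Aaronson--Ambainis conjecture through fractional certificates and an $L_\infty$ version of Talagrand's inequality~\cite{Tal}. The version they conjectured, whose hypothesis is that influences are small, is false~\cite{BDST}. Our inequality shows that such a statement does hold under the hypothesis of resilience.

We start from Turturean's determinant argument, which is related to Reimer's butterfly lemma~\cite{Rei}. We follow the presentation of Huffstutler, Miloschewsky and Podder~\cite{HMP}; see also the exposition of Blanc, Docter, Strassle and Tan~\cite{BDST}. In these accounts, the argument bounds a number of pairs of inputs by the size of an edge boundary. We use the fact that the determinant supplies a \emph{permutation}, along which the values of a function can be summed. The result is a correlation inequality whose error term is a total $L_1$ influence. It can be viewed as a fractional form of the dual BKR inequality of Kahn, Saks and Smyth~\cite{KSS}. From it we bound a tail probability by the square of another one, much as in the Hoffmann-J{\o}rgensen inequality, and then iterate. Another Talagrand-type inequality aimed at quantum speedups is the subject of the recent preprint~\cite{ATI}; we do not use it, and have not compared the two in detail.

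Apart from standard facts, the proofs quote only the sensitivity bound of~\cite{FHKL} and the hybrid argument of~\cite{BBBV}.

\paragraph{Paper organization} We fix notation in Section~\ref{sec:definitions} and prove the theorems in Section~\ref{sec:upper}. Section~\ref{sec:tight} gives examples showing in which respects they are optimal. Section~\ref{sec:conjectures} states two problems that we leave open.

\section{Definitions} \label{sec:definitions}

Throughout, $\Omega=\Omega_1\times\cdots\times\Omega_n$ is a product of finite sets, equipped with a product probability measure $\nu$. Unless stated otherwise, random points $x,y\in\Omega$ are independent with law $\nu$. We write $x\dis z=\{i\in[n]:x_i\neq z_i\}$. For $w\in\RR_{\ge0}^n$ and $S\subseteq[n]$ we put $w(S)=\sum_{i\in S}w_i$, and call $w([n])$ the \emph{cost} of $w$. On the cube $\{-1,1\}^n$, the point $x\oplus S$ is $x$ with the coordinates in $S$ flipped. Logarithms are natural, and $c,C$ denote positive absolute constants.

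\paragraph{Influence} Let $x^{(i)}$ be obtained from $x$ by resampling its $i$th coordinate. The \emph{total $L_1$ influence} of $\phi\colon\Omega\to\RR$ is
\[
 \Inf[\phi]=\sum_{i=1}^n\EE|\phi(x)-\phi(x^{(i)})|.
\]
On the uniform cube this is the quantity studied in~\cite{BB,FHKL}.

\paragraph{Certificates} A vector $w^x\in\RR_{\ge0}^n$ is a \emph{lower certificate} for $g\colon\Omega\to\RR$ at $x$ if
\[
 g(z)\ge g(x)-w^x(x\dis z)\qquad\text{for all }z\in\Omega.
\]
For $K>0$, we say that $g$ is \emph{$K$-certified from below} if it has a lower certificate of cost at most $K$ at every point.

A family $\mathcal F$ of functions on $\Omega$ is \emph{$(K,\eta)$-certified} if there are vectors $w^x\in\RR_{\ge0}^n$ of cost at most $K$, common to the whole family, such that
\begin{equation} \label{eq:certified}
 |f(x)-f(z)|\le\eta+w^x(x\dis z)\qquad\text{for all }f\in\mathcal F\text{ and }x,z\in\Omega.
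\end{equation}
We use the same term for a single function.

\paragraph{Coalitions} For $H\subseteq[n]$, the largest value of $g$ that the coalition $H$ can reach from $y$ is
\[
 M_Hg(y)=\max\{g(z):y\dis z\subseteq H\}.
\]
Note that $M_{H'}M_Hg=M_{H\cup H'}g$.

\begin{lemma} \label{lem:basic}
\begin{enumerate}
 \item[(a)] If $g$ has lower certificates $w^x$, then $\Inf[g]\le2\EE[w^x([n])]$.
 \item[(b)] The class of functions that are $K$-certified from below is closed under finite maxima, under composition with nondecreasing $1$-Lipschitz functions $\RR\to\RR$, and under the operators $M_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(x,x^{(i)})$ is exchangeable, so $\EE|g(x)-g(x^{(i)})|=2\EE(g(x)-g(x^{(i)}))_+\le2\EE w_i^x$. This proves~(a).

For a maximum, use the certificate of a function attaining it. For a composition, the original certificate still works. Finally, suppose that $M_Hg(y)=g(x)$ with $y\dis x\subseteq H$. Given $y'$, let $x'$ agree with $x$ on $H$ and with $y'$ elsewhere. Then $x\dis x'\subseteq y\dis y'$, and so $M_Hg(y')\ge g(x')\ge M_Hg(y)-w^x(y\dis y')$.
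\end{proof}

\paragraph{Decision trees and total correlation} A decision tree adaptively queries coordinates of $x$ and outputs the label of the leaf it reaches. Our trees are deterministic, and their depth is the worst-case number of queries. The \emph{total correlation} $\TC(\mu)$ of a distribution $\mu$ on $\Omega$ is its relative entropy with respect to the product of its marginals.

\section{Upper bounds} \label{sec:upper}

The argument has three steps:
\begin{enumerate}
 \item A correlation inequality for functions certified from below (Section~\ref{sec:correlation}).
 \item If such a function reaches a level with probability $e^{-s}$, then a coalition of size linear in $s$ can nearly reach that level from most inputs (Section~\ref{sec:concentration}).
 \item A bounded number of rounds of queries suffices to block all such coalitions (Section~\ref{sec:trees}).
\end{enumerate}
The remaining subsections apply this to polynomials, to quantum algorithms and to transitive-invariant functions.

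\subsection{A correlation inequality} \label{sec:correlation}

For $y,z\in\{-1,1\}^m$, let $a(y,z)$ be the number of coordinates on which $y$ and $z$ agree. For $A\subseteq\{-1,1\}^m$, let $\partial A$ be the set of edges of the cube with exactly one endpoint in $A$. The following lemma is essentially due to Turturean~\cite{Tur}, and the proof is adapted from~\cite{HMP}.

\begin{lemma} \label{lem:matching}
Let $A\subseteq\{-1,1\}^m$. For each $y\in A$, let $J(y)\subseteq[m]$ be such that $y\oplus S\in A$ for all $S\subseteq J(y)$. Then there is a permutation $\sigma$ of $A$ such that $J(y)\subseteq y\dis\sigma(y)$ for all $y\in A$, and
\[
 \sum_{y\in A}a(y,\sigma(y))\le|\partial A|.
\]
\end{lemma}
\begin{proof}
We may assume that $A$ is nonempty. Consider the $A\times A$ matrix $N$ with entries $N_{yz}=\prod_{i:\,y_i=z_i}t_i$, where $t_1,\dots,t_m$ are variables. Let $e_i$ be the number of edges in direction $i$ with both endpoints in $A$. These edges are disjoint. For each such edge $\{y,y'\}$, subtract $t_i$ times row $y'$ from row $y$. The new entry in column $z$ is zero if $z_i=y_i$, and is a multiple of $1-t_i^2$ otherwise. Hence $(1-t_i^2)^{e_i}$ divides $\det N$. These factors are coprime for different $i$, so their product divides $\det N$.

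Now set all the variables equal to $t$, so that $N_{yz}=t^{a(y,z)}$. Then $\det N=(1-t^2)^eP(t)$ for a polynomial $P$, where $e=\sum_ie_i$. In the expansion of $\det N$, the diagonal contributes $t^{m|A|}$ and all other terms have smaller degree. Thus $P$ is nonzero and has degree $m|A|-2e=|\partial A|$. In particular, $\det N$ vanishes at $t=0$ to order at most $|\partial A|$.

Let $U$ be the $A\times A$ matrix with $U_{y,y\oplus S}=(-t)^{|S|}$ for $S\subseteq J(y)$, and with zeros elsewhere. At $t=0$ it is the identity matrix, so $\det(UN)$ also vanishes at $0$ to order at most $|\partial A|$. The sum
\[
 (UN)_{yz}=\sum_{S\subseteq J(y)}(-t)^{|S|}t^{a(y\oplus S,z)}
\]
factors over the coordinates. A coordinate $i\in J(y)$ contributes $t-t=0$ if $z_i=y_i$, and $1-t^2$ otherwise. Therefore
\[
 (UN)_{yz}=\begin{cases}(1-t^2)^{|J(y)|}\,t^{a(y,z)}&\text{if }J(y)\subseteq y\dis z,\\0&\text{otherwise.}\end{cases}
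\]
Some term in the expansion of $\det(UN)$ must be nonzero and vanish at $0$ to order at most $|\partial A|$. Its permutation has the required properties.
\end{proof}

\begin{proposition} \label{pro:correlation}
Let $g\colon\Omega\to[0,\infty)$ have lower certificates $w^x$ of cost at most $K$. Let $h>0$ and $H(x)=\{i:w_i^x>K/h\}$, so that $|H(x)|\le h$. Then every $\phi\colon\Omega\to[0,\infty)$ satisfies
\[
 \EE_x[g(x)\phi(x)]\le\EE_{x,y}\bigl[g(x)\,M_{H(x)}\phi(y)\bigr]+\frac K{2h}\Inf[\phi].
\]
\end{proposition}
\begin{proof}
Each of the three terms is the integral over $\lambda>0$ of the same term for the indicator of $\{\phi>\lambda\}$. We may therefore assume that $\phi$ takes values in $\{0,1\}$.

Condition on the set $\mathcal C=\prod_i\{x_i,y_i\}$. It is a discrete cube whose free coordinates are $x\dis y$. Given $\mathcal C$, the point $y$ is uniform in $\mathcal C$, and $x$ is its antipode $\bar y$. Let $A=\{z\in\mathcal C:\phi(z)=0\}$. Call $y\in\mathcal C$ \emph{safe} if $M_{H(\bar y)}\phi(y)=0$. Safe points lie in $A$. For safe $y$, let $J(y)$ consist of the free coordinates in $H(\bar y)$. For the other points of $A$, let $J(y)=\emptyset$. These sets satisfy the hypothesis of Lemma~\ref{lem:matching}; let $\sigma$ be the permutation it provides.

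If $y$ is safe then $\bar y\dis\sigma(y)$ is disjoint from $H(\bar y)$ and has $a(y,\sigma(y))$ elements, where agreements are counted among the free coordinates. The certificate at $\bar y$ gives
\[
 g(\sigma(y))\ge g(\bar y)-\frac Kh\,a(y,\sigma(y)).
\]
Since $\sigma$ is a permutation of $A$ and $g\ge0$, summing over the safe points yields
\[
 \sum_{z\in A}g(z)\ge\sum_{y\text{ safe}}g(\bar y)-\frac Kh|\partial A|.
\]
Divide by $|\mathcal C|$ and average over $\mathcal C$. Moving from $y$ along the edge of $\mathcal C$ in direction $i$ replaces $y_i$ by $x_i$, so the average of $|\partial A|/|\mathcal C|$ is $\frac12\Inf[\phi]$. We obtain
\[
 \EE[g(1-\phi)]\ge\EE_{x,y}\bigl[g(x)(1-M_{H(x)}\phi(y))\bigr]-\frac K{2h}\Inf[\phi].
\]
Cancelling $\EE[g]$ on both sides finishes the proof.
\end{proof}

\subsection{Concentration for resilient functions} \label{sec:concentration}

When both $g$ and $\phi$ are supported on rare events, the first term on the right of Proposition~\ref{pro:correlation} is bounded by a product of two probabilities. This is the source of the square root in the next lemma.

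\begin{lemma} \label{lem:step}
Let $g$ be $K$-certified from below, and suppose that $\Pr[g\ge v]\ge p>0$. For $\epsilon,h>0$, let
\[
 q=\max_{|H|\le h}\Pr[M_Hg>v-\epsilon].
\]
\begin{enumerate}
 \item[(a)] If $h\ge16K^2\epsilon^{-2}\log(2/p)$, then $q\ge\sqrt{p/8}$.
 \item[(b)] For every $h$, we have $q\ge1-4K^2/(ph\epsilon^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtracting a constant, we may assume that $v=0$. Let $w^x$ be the certificates of $g$.

(a) Put $\beta=\frac2\epsilon\log\frac2p$, and define
\[
 G=\min\bigl(\epsilon,(g+\epsilon)_+\bigr),\qquad\phi=\bigl(e^{\beta\min(g,0)}-p/2\bigr)_+.
\]
Then $0\le\phi\le1$ and $\EE[\phi]\ge p(1-p/2)\ge p/2$. Moreover, $\phi$ vanishes unless $g>-\epsilon/2$, so $\EE[G\phi]\ge\frac\epsilon2\EE[\phi]$.

For all $x,z$ we have $\min(g(z),0)\ge\min(g(x),0)-w^x(x\dis z)$. Using $1-e^{-u}\le u$, we get
\[
 \phi(x)-\phi(z)\le e^{\beta\min(g(x),0)}\,\beta w^x(x\dis z)\le\beta\bigl(\phi(x)+p/2\bigr)w^x(x\dis z).
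\]
By Lemma~\ref{lem:basic}(a), $\Inf[\phi]\le2\beta K(\EE[\phi]+p/2)\le4\beta K\EE[\phi]$.

The function $G$ is $K$-certified from below, and $\EE[G]\le\epsilon\Pr[g>-\epsilon]\le\epsilon q$. Also, $\EE[M_H\phi]\le q$ whenever $|H|\le h$. Proposition~\ref{pro:correlation}, applied to $G$ and $\phi$, now gives
\[
 \frac\epsilon2\EE[\phi]\le\epsilon q^2+\frac{2\beta K^2}h\EE[\phi].
\]
The assumption on $h$ says that $2\beta K^2/h\le\epsilon/4$. Hence $q^2\ge\EE[\phi]/4\ge p/8$.

(b) This time take
\[
 G=\min\bigl(\epsilon/2,(g+\epsilon/2)_+\bigr),\qquad\phi=\min\bigl(1,\tfrac2\epsilon(g+\epsilon)_+\bigr).
\]
Then $\phi=1$ wherever $G>0$, and $\Inf[\phi]\le4K/\epsilon$ by Lemma~\ref{lem:basic}. Proposition~\ref{pro:correlation} gives $\EE[G]\le q\EE[G]+2K^2/(h\epsilon)$. Since $\EE[G]\ge p\epsilon/2$, the claim follows.
\end{proof}

Since $M_Hg$ is again $K$-certified from below, part~(a) can be iterated. Each step halves the exponent of the probability, so the sizes of the coalitions can be made to decrease geometrically. In what follows, $C_0=4\cdot10^4$.

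\begin{theorem} \label{thm:coalition}
Let $g$ be $K$-certified from below, and suppose that $\Pr[g\ge v]\ge e^{-s}$, where $s\ge0$. For all $t>0$ and $\gamma\in(0,1)$ there is a set $H\subseteq[n]$ such that
\[
 |H|\le C_0\frac{K^2}{t^2}\Bigl(s+\frac1\gamma\Bigr)\qquad\text{and}\qquad\Pr[M_Hg>v-t]\ge1-\gamma.
\]
\end{theorem}
\begin{proof}
For $j\ge0$, define
\[
 s_j=2^{-j}s,\qquad p_j=\tfrac18e^{-s_j},\qquad\epsilon_j=\tfrac t{13}2^{-j/4},\qquad v_j=v-\sum_{k<j}\epsilon_k.
\]
Then $p_{j+1}=\sqrt{p_j/8}$ and $v_j\ge v-t/2$. Let $r\ge0$ be the least integer with $s_r\le1$. We construct $g=g_0,g_1,\dots,g_r$, all $K$-certified from below, such that $\Pr[g_j\ge v_j]\ge p_j$. This holds for $j=0$.

Let $j<r$. Then $s_j>1$, and so $\log(2/p_j)=s_j+\log16\le4s_j$. By Lemma~\ref{lem:step}(a), there is a set $H_j$ with
\[
 |H_j|\le\frac{64K^2s_j}{\epsilon_j^2}=64\cdot169\,\frac{K^2s}{t^2}\,2^{-j/2}
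\]
such that $g_{j+1}=M_{H_j}g_j$ satisfies $\Pr[g_{j+1}\ge v_{j+1}]\ge p_{j+1}$. The sizes of $H_0,\dots,H_{r-1}$ sum to at most $C_0K^2s/t^2$.

Finally, apply Lemma~\ref{lem:step}(b) to $g_r$ at the level $v_r$, with $p=1/(8e)$, $\epsilon=t/2$ and $h=128eK^2/(\gamma t^2)$. It gives a set $H_r$ with $|H_r|\le h$ and $\Pr[M_{H_r}g_r>v-t]\ge1-\gamma$. Take $H=H_0\cup\dots\cup H_r$.
\end{proof}

The contrapositive is a concentration inequality.

\begin{corollary} \label{cor:concentration}
Let $g$ be $K$-certified from below. Suppose that $\Pr[M_Hg\le u]\ge1/4$ for every $H$ with $|H|\le h$. Then for all $t>0$,
\[
 \Pr[g\ge u+t]\le e^5\exp\Bigl(-\frac{t^2h}{C_0K^2}\Bigr).
\]
\end{corollary}
\begin{proof}
If the probability is nonzero, write it as $e^{-s}$. Theorem~\ref{thm:coalition} with $\gamma=1/5$ gives a set $H$ with $\Pr[M_Hg\le u]\le1/5$. Hence $h<|H|\le C_0K^2(s+5)/t^2$.
\end{proof}

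To obtain the inequality stated in the introduction, let $Y\subseteq\{-1,1\}^n$ be nonempty and take
\[
 g(x)=\dist_\infty(x,\conv Y)=\max_{\|b\|_1\le1}\Bigl(\langle b,x\rangle-\max_{y\in Y}\langle b,y\rangle\Bigr).
\]
If $b$ attains the maximum at $x$, then $(2|b_i|)_i$ is a lower certificate at $x$. So Corollary~\ref{cor:concentration} applies with $K=2$ and $u=0$.

\subsection{Upper bound for certified functions} \label{sec:trees}

We first find a set $Q$ of coordinates that carries a definite part of the certificate of nearly every input with an unusual value.

\begin{lemma} \label{lem:round}
Let $\mathcal F$ be $(K,\eta)$-certified by the vectors $w^x$, where $\eta>0$, and let $s\ge0$. Define
\[
 Q=\Bigl\{i:\EE_x[w_i^x]>\frac{\eta^3}{4C_0K^2(s+5)}\Bigr\}.
\]
Then $|Q|\le4C_0(K/\eta)^3(s+5)$, and every $f\in\mathcal F$ with median $m$ satisfies
\[
 \Pr\bigl[\,|f(x)-m|\ge5\eta\text{ and }w^x(Q)\le\eta\,\bigr]\le2e^{-s}.
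\]
\end{lemma}
\begin{proof}
The bound on $|Q|$ holds since $\sum_i\EE[w_i^x]\le K$. Let $X$ be the set of $x$ with $f(x)\ge m+5\eta$ and $w^x(Q)\le\eta$. As we can replace $f$ by $-f$, it suffices to show that $\nu(X)<e^{-s}$. Suppose otherwise, and define
\[
 g(z)=\max_{x\in X}\bigl(-w^x((x\dis z)\setminus Q)\bigr).
\]
By the triangle inequality, the function of $z$ indexed by $x$ in this maximum has $w^x$ as a lower certificate at every point. Thus $g$ is $K$-certified from below. It vanishes on $X$ and does not depend on the coordinates in $Q$. For $x\in X$, inequality~\eqref{eq:certified} gives
\[
 f(z)\ge f(x)-\eta-w^x(Q)-w^x((x\dis z)\setminus Q),
\]
and therefore $f\ge m+3\eta+g$ everywhere.

Apply Theorem~\ref{thm:coalition} to $g$ with $v=0$, $t=\eta$ and $\gamma=1/5$. We get a set $H$ of size at most $h=C_0K^2(s+5)/\eta^2$ with $\Pr[M_Hg>-\eta]\ge4/5$. Removing the elements of $Q$ from $H$ does not change $M_Hg$, so we may assume that $H\cap Q=\emptyset$. It follows that
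\begin{equation} \label{eq:push}
 \Pr[M_Hf>m+2\eta]\ge4/5.
\end{equation}

On the other hand, every $i\in H$ has $\EE[w_i^y]\le\eta/(4h)$. By Markov's inequality, $\Pr[w^y(H)>\eta]\le1/4$. So with probability at least $1/4$ we have both $f(y)\le m$ and $w^y(H)\le\eta$. In that case $M_Hf(y)\le m+2\eta$ by~\eqref{eq:certified}. This contradicts~\eqref{eq:push}.
\end{proof}

We query $Q$ and repeat, as in the classical simulation of certificates by decision trees. The tree cannot tell in which rounds the current median is accurate, so it outputs the median of the medians.

\begin{theorem} \label{thm:tree}
Let $\mathcal F$ be a finite nonempty $(K,\eta)$-certified family, where $0<\eta\le K$, and let $0<\delta\le1/2$. There is a decision tree of depth
\[
 O\bigl((K/\eta)^4\log(|\mathcal F|/\delta)\bigr)
\]
that outputs numbers $\tilde f(x)$, one for each $f\in\mathcal F$, such that
\[
 \Pr\bigl[\,|f(x)-\tilde f(x)|\ge5\eta\text{ for some }f\in\mathcal F\,\bigr]\le\delta.
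\]
\end{theorem}
\begin{proof}
Let $s=\log(12|\mathcal F|/\delta)$ and $r=3\lceil K/\eta\rceil$. The tree works in $r$ rounds. At the start of round $j$, restrict all the functions according to the answers received so far. The restricted family lives on the product space of the unqueried coordinates, and is $(K,\eta)$-certified by the restrictions of the vectors $w^x$. Let $Q_j$ be the set that Lemma~\ref{lem:round} assigns to this family, and let $m_{f,j}$ be a median of the restriction of $f$. The tree queries $Q_j$. After the last round, it sets $\tilde f(x)$ to be a median of the list $m_{f,1},\dots,m_{f,r}$. The depth is at most $r\cdot4C_0(K/\eta)^3(s+5)$, as claimed.

Fix $f\in\mathcal F$. Call round $j$ \emph{exceptional} for $x$ if $|f(x)-m_{f,j}|\ge5\eta$ and $w^x(Q_j)\le\eta$. Conditioning on the earlier answers and using Lemma~\ref{lem:round}, we see that each round is exceptional with probability at most $2e^{-s}$.

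Suppose that $|f(x)-\tilde f(x)|\ge5\eta$. Then $|f(x)-m_{f,j}|\ge5\eta$ in at least $r/2$ rounds. The sets $Q_j$ are disjoint and $w^x$ has cost at most $K$, so $w^x(Q_j)>\eta$ in at most $r/3$ rounds. Hence at least $r/6$ rounds are exceptional. By Markov's inequality, this happens with probability at most $12e^{-s}=\delta/|\mathcal F|$. A union bound over $\mathcal F$ finishes the proof.
\end{proof}

\subsection{Upper bound for bounded polynomials} \label{sec:polynomials}

Certificates for polynomials come from the following pointwise bound.

\begin{proposition}[{Filmus--Hatami--Keller--Lifshitz~\cite[Theorem 3.3]{FHKL}}] \label{pro:fhkl}
If $F\colon\{-1,1\}^N\to[-1,1]$ has degree at most $D$, then $\sum_{i=1}^N|F(x)-F(x\oplus\{i\})|\le2D^2$ for every $x$.
\end{proposition}

The next lemma is due to Agarwal and Ben-David, building on Anshu, Ben-David and Kundu~\cite{ABK}; see the account in~\cite{BDST}. We include a derivation, using the Chebyshev polynomial device of~\cite{ABK}.

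\begin{lemma} \label{lem:fc}
Every $f\colon\{-1,1\}^n\to[-1,1]$ of degree at most $d$, where $d\ge1$, is $(5d^2,0)$-certified.
\end{lemma}
\begin{proof}
After negating some variables, it suffices to find a certificate at $\mathbf1=(1,\dots,1)$. For nonempty $B\subseteq[n]$, let $c_B=|f(\mathbf1)-f(\mathbf1\oplus B)|$. By linear programming duality, we need to show that $\sum_Bp_Bc_B\le5d^2$ whenever $p_B\ge0$ and $\sum_{B\ni i}p_B\le1$ for all $i$.

Let $T_m$ be the Chebyshev polynomial of degree $m\ge1$, and put $\alpha=1-\cos(\pi/m)$ and $k=2/\alpha$. For each $B$, introduce $\lfloor kp_B\rfloor$ variables with values in $\{0,1\}$ and label $B$. Let $u_i\in[0,k]$ be the sum of the variables whose label contains $i$. Using the multilinear extension of $f$, define
\[
 F=f\bigl(T_m(1-\alpha u_1),\dots,T_m(1-\alpha u_n)\bigr).
\]
All the arguments lie in $[-1,1]$, so $|F|\le1$, and $F$ has degree at most $dm$. Since $T_m(1)=1$ and $T_m(1-\alpha)=-1$, the value of $F$ at zero is $f(\mathbf1)$, and setting one variable with label $B$ to $1$ changes it to $f(\mathbf1\oplus B)$. Proposition~\ref{pro:fhkl} gives $\sum_B\lfloor kp_B\rfloor c_B\le2d^2m^2$. Divide by $k$ and let $m\to\infty$. As $m^2/k\to\pi^2/4$, we get $\sum_Bp_Bc_B\le\pi^2d^2/2\le5d^2$.
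\end{proof}

Theorem~\ref{thm:tree}, with $\mathcal F=\{f\}$, $K=5d^2$ and $\eta=\epsilon/5$, now gives our main result.

\begin{theorem} \label{thm:main}
Let $f\colon\{-1,1\}^n\to[-1,1]$ have degree at most $d$, where $d\ge1$. Let $\nu$ be a product measure, and let $\epsilon,\delta\in(0,1/2]$. There is a function $\tilde f$, computed by a decision tree of depth $O(d^8\epsilon^{-4}\log(1/\delta))$, such that
\[
 \Pr_{x\sim\nu}\bigl[\,|f(x)-\tilde f(x)|\ge\epsilon\,\bigr]\le\delta.
\]
\end{theorem}

Theorem~\ref{thm:coalition} needs certificates on one side only. It therefore applies, with $K=5d^2$, to a pointwise maximum of any number of such polynomials. An example is the largest eigenvalue of a Hermitian matrix of any size whose entries have degree at most $d$ and whose norm is at most $1$ on the cube.

\subsection{Application to quantum algorithms} \label{sec:quantum}

In this subsection $\Omega$ is again arbitrary. We fix a quantum algorithm making $T\ge1$ queries to $x\in\Omega$, and write $p_x$ for its output distribution on a finite set of outcomes.

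\begin{proposition}[{Bennett--Bernstein--Brassard--Vazirani~\cite{BBBV}}] \label{pro:bbbv}
Let $q_i^x$ be the sum, over the $T$ queries, of the probability that the query register holds $i$ on input $x$. Then $q^x$ has cost at most $T$, and for every $z$, the total variation distance between $p_x$ and $p_z$ is at most $2\sqrt{T\,q^x(x\dis z)}$.
\end{proposition}

\begin{theorem} \label{thm:quantum}
Let $\mathcal E$ be a nonempty family of sets of outcomes, and let $\epsilon,\delta\in(0,1/2]$. There is a decision tree of depth $O((T/\epsilon)^8\log(|\mathcal E|/\delta))$ that outputs a distribution $\tilde p_x$ such that
\[
 \Pr_{x\sim\nu}\bigl[\,|p_x(E)-\tilde p_x(E)|\le\epsilon\text{ for all }E\in\mathcal E\,\bigr]\ge1-\delta.
\]
\end{theorem}
\begin{proof}
Let $\eta=\epsilon/10$. Since $2\sqrt{Tq}\le\eta+Tq/\eta$, the functions $x\mapsto p_x(E)$ form a $(T^2/\eta,\eta)$-certified family. Theorem~\ref{thm:tree} estimates all of them within $\epsilon/2$, except with probability $\delta$. At each leaf, output a distribution that matches these estimates within $\epsilon/2$, if there is one, and an arbitrary distribution otherwise. When the estimates are correct, $p_x$ is such a distribution, and so the output is within $\epsilon$ of $p_x$ on every $E\in\mathcal E$.
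\end{proof}

\begin{corollary} \label{cor:tc}
Let $\mu$ be any distribution on $\Omega$, and let $\epsilon,\gamma\in(0,1/2]$. There is a decision tree of depth
\[
 O\Bigl(\frac{T^8}{\epsilon^8\gamma}\bigl(1+\TC(\mu)\bigr)\Bigr)
\]
that estimates the acceptance probability of the algorithm within $\epsilon$, with probability at least $1-\gamma$ over $x\sim\mu$. The same holds for a function $f\colon\{-1,1\}^n\to[-1,1]$ of degree $d$, with $d^8\epsilon^{-4}$ in place of $T^8\epsilon^{-8}$.
\end{corollary}
\begin{proof}
Let $\nu$ be the product of the marginals of $\mu$, and choose $\delta$ so that $\log(1/\delta)=(1+\TC(\mu))/\gamma$. Apply Theorem~\ref{thm:quantum} to the single event of acceptance, or apply Theorem~\ref{thm:main}. The set $B$ on which the tree errs has $\nu(B)\le\delta$. The data processing inequality for the indicator of $B$ gives $\TC(\mu)\ge\mu(B)\log(1/\delta)-\log2$. Hence $\mu(B)\le\gamma$.
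\end{proof}

Yamakawa and Zhandry~\cite{YZ} found a search problem with an exponential speedup on random inputs, and showed that the Aaronson--Ambainis conjecture forces a successful algorithm to have a random output. The second part of the next corollary makes this quantitative. If the problem requires $R$ classical queries, then the algorithm must spread its correct answers over about $R/(T^8\ell)$ strings, where $\ell$ is the length of an answer.

\begin{corollary} \label{cor:sampling}
Let $x\sim\nu$, let $\epsilon\in(0,1/2]$, and let $M,\ell\ge1$ be integers.
\begin{enumerate}
 \item[(a)] If the algorithm has $M$ outcomes, then $O((T/\epsilon)^8(M+\log(1/\epsilon)))$ classical queries determine $p_x$ within total variation distance $\epsilon$, with probability at least $1-\epsilon$.
 \item[(b)] Suppose that the outcomes lie in $\{0,1\}^\ell$, and that each $x$ has a set of solutions $S_x\subseteq\{0,1\}^\ell$. Suppose also that every randomized algorithm making $C(T/\epsilon)^8(M\ell+\log(1/\epsilon))$ queries finds a solution with probability at most $\epsilon$. Then with probability at most $3\epsilon$, the quantum algorithm outputs a solution $j$ with $p_x(j)\ge1/M$.
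\end{enumerate}
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:quantum} with $\delta=\epsilon$. For~(a), let $\mathcal E$ consist of all $2^M$ sets of outcomes. For~(b), let $\mathcal E$ consist of the sets of size at most $M$, of which there are at most $(2^\ell+1)^M$. The set $E_x=\{j\in S_x:p_x(j)\ge1/M\}$ belongs to $\mathcal E$. So a sample from $\tilde p_x$ is a solution with probability at least $\EE[p_x(E_x)]-2\epsilon$, and this is at most $\epsilon$ by assumption.
\end{proof}

\subsection{Application to transitive-invariant functions} \label{sec:transitive}

Call $f\colon\{-1,1\}^n\to\RR$ \emph{transitive-invariant} if the group of coordinate permutations preserving $f$ acts transitively on $[n]$. For such functions of degree $d$ with values in $[-1,1]$, the variance is at most $e^{O(d)}/n$ by~\cite{FHKL}. We show that deviations of constant size are exponentially unlikely in $n$.

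\begin{corollary} \label{cor:transitive}
Let $f\colon\{-1,1\}^n\to\RR$ be transitive-invariant and $(K,0)$-certified, and let $m$ be its median under the uniform measure. For all $t>0$,
\[
 \Pr[\,|f-m|\ge t\,]\le C\exp(-ct^3n/K^3).
\]
In particular, if $f$ is transitive-invariant, has degree $d\ge1$ and takes values in $[-1,1]$, then the probability is at most $C\exp(-ct^3n/d^6)$.
\end{corollary}
\begin{proof}
Let permutations act by $(\sigma x)_{\sigma(i)}=x_i$. If $\sigma$ preserves $f$, then $(w^{\sigma x}_{\sigma(i)})_i$ is also a certificate at $x$. Averaging over the group, we may assume that $\EE[w_i^x]\le K/n$ for all $i$. Let $\eta=t/5$ and $s=n\eta^3/(4C_0K^3)-5$. If $s\ge0$ then the set $Q$ of Lemma~\ref{lem:round} is empty, so the probability is at most $2e^{-s}$. If $s<0$ then this bound is trivial.
\end{proof}

\section{Tight examples} \label{sec:tight}

\paragraph{The exceptional set} Let $f(x)=(x_1+\dots+x_n)/n$ on the uniform cube. At any leaf of a tree of depth at most $n/2$, the two completions by all $1$'s and by all $-1$'s have values differing by at least $1$. Hence the tree errs by at least $1/2$ with probability at least $2^{-n}$. So the factor $\log(1/\delta)$ in Theorem~\ref{thm:main} is needed already for $d=1$. The same function has $\Pr[f\ge1]=2^{-n}$, while a coalition of size $o(n)$ rarely raises it to $1/2$. This shows that the dependence on $s$ in Theorem~\ref{thm:coalition} and on $n$ in Corollary~\ref{cor:transitive} is optimal.

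\paragraph{Total correlation} For every $\alpha>0$ there are partial Boolean functions on $n$ bits with bounded-error quantum query complexity $O_\alpha(1)$ and randomized query complexity $\Omega(n^{1-\alpha})$, as shown by Bansal and Sinha~\cite{BS} and by Sherstov, Storozhenko and Wu~\cite{SSW}. By the minimax principle, the lower bound holds for some distribution $\mu$, and $\TC(\mu)\le n\log2$. So the exponent of $\TC(\mu)$ in Corollary~\ref{cor:tc} cannot be replaced by a constant smaller than $1$, whatever the dependence on $T$.

\paragraph{The number of outcomes} Let $n$ be a large power of $2$, let $x$ be uniform, and let $Z$ be the image of $x$ under the normalized Hadamard transform. Fourier sampling produces the distribution $p_x(j)=Z_j^2/n$ with one query. Condition on a leaf of a tree of depth at most $n/2$. Each $Z_j$ is then a constant plus $n^{-1/2}$ times a sum of at least $n/2$ independent signs. By the central limit theorem, $\EE|Z_j^2-b|\ge c$ for every real $b$. Thus the expected total variation distance from $p_x$ to the label of the leaf is at least $c/2$, and Corollary~\ref{cor:sampling}(a) needs $\Omega(M)$ queries for small constant $\epsilon$.

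\paragraph{Sensitivity does not suffice} One might hope to replace certificates by the bound on single flips in Proposition~\ref{pro:fhkl}. The following smoothed Tribes function rules this out. For $\ell\ge3$, split $n=\ell2^{\ell-3}$ variables into blocks of size $\ell$. Let $z_j$ be the number of $-1$'s in block $j$, and put
\[
 \Phi=\sum_j\ell^{-z_j},\qquad f=\min(\Phi,1).
\]
A flip multiplies one term of $\Phi$ by $\ell$ or by $1/\ell$. If $\Phi(x)>\ell$ then no flip changes $f$. Otherwise $\sum_i|f(x)-f(x\oplus\{i\})|\le\ell^2\Phi(x)\le\ell^3$. So $f$ is transitive-invariant and has sensitivity $O(\log^3n)$. However, $f$ is not concentrated. Some block has no $-1$'s with probability at least $1-e^{-1/8}$, so $\Pr[f=1]>0.1$. And $\EE[\Phi]\le e/8$, so $\Pr[f<1/2]>0.3$.

\section{Conjectures} \label{sec:conjectures}

\subsection{The dependence on the error}

For linear functions, Hoeffding's inequality shows that $O(\epsilon^{-2}\log(1/\delta))$ queries suffice. The coalitions of Theorem~\ref{thm:coalition} have this size, but the passage to decision trees loses two more factors of $1/\epsilon$. We expect that this loss can be avoided.

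\begin{conjecture}
Theorem~\ref{thm:main} holds with depth $d^{O(1)}\epsilon^{-2}\log(1/\delta)$.
\end{conjecture}

\subsection{Certificates on one side}

The coalition in Theorem~\ref{thm:coalition} chooses its values after seeing the other coordinates. If $g$ is monotone then it can simply set all its coordinates to $1$. In general we do not know whether fixed values can be used. A strong positive answer would be the following.

\begin{conjecture}
Let $g\colon\{-1,1\}^n\to[0,1]$ be $K$-certified from below, where $K\ge1$, and let $\delta\in(0,1/2]$. There is a DNF of width $(K/\delta)^{O(1)}$ which, on all but a $\delta$ fraction of the cube, accepts when $g\ge2/3$ and rejects when $g\le1/3$.
\end{conjecture}

By the remark following Theorem~\ref{thm:main}, this would imply that on random inputs, quantum proofs can be replaced by short classical certificates.

\end{document}
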